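\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{times}

\newcommand{\Q}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[The Hardy inequality for Robin Laplacians]
{A short proof of the Hardy inequality for Robin Laplacians}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the Hardy inequality of Kova\v{r}\'{\i}k and Laptev for Robin Laplacians on convex domains, for an arbitrary bounded non-negative boundary coefficient and with both remainder terms. An explicit Lipschitz regularisation of the coefficient reduces the inequality to a single integration by parts, so that the domain need not be approximated or decomposed. The argument also covers unbounded convex domains and mean convex domains.
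\end{abstract}

\maketitle

{\bf AMS Mathematics Subject Classification:} 26D10, 35J25, 47F05\\

{\bf Keywords:} Hardy inequality, Robin Laplacian, distance function, inf-convolution\\

\section{Introduction}

Let $\Omega\subset\R^n$ be a bounded convex domain and let
$$
\delta(x)=\min_{y\in\partial\Omega}|x-y|,\qquad R_{in}=\sup_{x\in\Omega}\delta(x)
$$
be its distance function and its inradius. Hardy's inequality for such a domain reads
\begin{equation}\label{dirichlet}
\int_\Omega|\nabla u|^2\,dx\ \ge\ \frac14\int_\Omega\frac{|u|^2}{\delta^2}\,dx,\qquad u\in H^1_0(\Omega),
\end{equation}
see \cite[Sect.~5.3]{D}. Although the constant $1/4$ is optimal, H.~Brezis and M.~Marcus \cite{BM} found that a multiple of $\int_\Omega|u|^2dx$, depending on the diameter of $\Omega$, can be added on the right. The diameter was replaced by the volume in \cite{HHL} and by the inradius in \cite{FMT,AW}.

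In \cite{KL} H.~Kova\v{r}\'{\i}k and A.~Laptev obtained a counterpart of these results for the quadratic form of the Robin Laplacian,
\begin{equation}\label{form}
\Q_\sigma[u]=\int_\Omega|\nabla u|^2\,dx+\int_{\partial\Omega}\sigma\,|u|^2\,d\nu,\qquad u\in H^1(\Omega).
\end{equation}
Here $\nu$ is the surface measure and $0\le\sigma\in L^\infty(\partial\Omega)$. In their inequality, Theorem \ref{main} below, $\delta(x)$ is shifted by $1/(2\sigma(p(x)))$, where $p(x)$ is the boundary point nearest to $x$. Their proof extends a continuous $\sigma$ into $\Omega$, cuts an inscribed polytope into cells attached to its faces, and applies a one-dimensional inequality in each cell. It then lets the polytopes tend to $\Omega$, which requires the convergence of their projections and surface integrals, and ends with approximations of $\sigma$ and of $u$. The $L^p$ inequality of T.~Ekholm, Kova\v{r}\'{\i}k and Laptev \cite{EKL} is proved in the same way.

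A quicker argument is known when $\sigma$ is constant: one completes a square and uses $\Delta\delta\le0$, as G.~Barbatis, S.~Filippas and A.~Tertikas \cite{BFT} did for Dirichlet conditions. This gives the leading term of the inequality, see Kova\v{r}\'{\i}k \cite[Lem.~4.3]{K}, F.~Della Pietra and N.~Gavitone \cite[Lem.~3.1]{DG}, and the comment in \cite[Rem.~3.3]{EKL}. For variable $\sigma$ there is an obstacle. The function $\sigma\circ p$ is in general discontinuous, even if $\sigma$ is smooth, and it jumps precisely on the set which carries the jumps of $\nabla\delta$. One could disintegrate the Lebesgue measure along the normal segments, as in \cite{CM}, but that is a much heavier tool.

The purpose of this paper is to show that the quick argument gives the whole theorem. For lower semicontinuous $\sigma$ we replace $\sigma\circ p$ by
$$
\sigma_k(x)=\min_{y\in\partial\Omega}\big\{\sigma(y)+k\,\big(|x-y|-\delta(x)\big)\big\}.
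$$
These functions are Lipschitz and increase to $\sigma\circ p$. Unlike $\sigma\circ p$, they need not be constant along the normal segments. However, they satisfy $\nabla\delta\cdot\nabla\sigma_k\le0$, and so the one new term in the integration by parts has the right sign. Without the term $-k\delta$, the formula is the classical inf-convolution used to approximate semicontinuous functions and to extend Lipschitz ones, cf.~\cite{Mc}. We have not met the present variant in the literature on Hardy inequalities. The remaining ingredients are known: the method is that of \cite{BFT,K}, and the multiplier $a-b$ in our proof comes from the one-dimensional computation in \cite[Lem.~3.8]{KL}.

Section \ref{sect-prelim} lists the standard facts that we use, and section \ref{sect-convex} contains the proof. In section \ref{sect-mean} we observe that it applies to mean convex domains as well.

\section{Preliminaries}\label{sect-prelim}

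The function $\delta$ is $1$-Lipschitz, hence differentiable almost everywhere. If it is differentiable at $x\in\Omega$ and $y$ is a nearest boundary point, then $\nabla\delta(x)=(x-y)/|x-y|$, because $\delta$ decreases with unit speed on the segment from $x$ to $y$. Therefore $|\nabla\delta|=1$ a.e., and the set $S\subset\Omega$ of points with several nearest boundary points is a null set. For $x\in\overline\Omega\setminus S$ we write $p(x)$ for the nearest boundary point. Thus $p(x)=x-\delta(x)\nabla\delta(x)$ a.e.\ in $\Omega$, and $p(y)=y$ on $\partial\Omega$.

A bounded convex domain has Lipschitz boundary, so traces and the Gauss--Green formula are available in $W^{1,1}(\Omega)$, see \cite[Sect.~4.3]{EG}. If $\phi$ is Lipschitz on $\overline\Omega$ and $u\in H^1(\Omega)$, then $\phi|u|^2\in W^{1,1}(\Omega)$, and its trace is $\phi|u|^2$.

We also need the Vitali--Carath\'eodory theorem \cite[Thm.~2.25]{R} in the following form. If $\mu$ is a finite Borel measure on $\partial\Omega$, $\sigma\ge0$ is a bounded Borel function and $\eps>0$, then there is a bounded lower semicontinuous function $\tau$ with
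\begin{equation}\label{VC}
\tau\ge\sigma\quad\text{everywhere on }\partial\Omega,\qquad \int_{\partial\Omega}(\tau-\sigma)\,d\mu\le\eps .
\end{equation}
Indeed, for small $\theta>0$ take the finite sum $\theta\sum_{j\ge0}\chi_{\{\sigma>j\theta\}}$, which lies between $\sigma$ and $\sigma+\theta$, and enlarge each of its sets to an open set of almost the same measure.

Finally, for $t,s\ge0$ we put
\begin{equation}\label{h}
h(t,s)=\frac{s}{1+2ts}=\frac12\Big(t+\frac1{2s}\Big)^{-1},
\end{equation}
the last expression being read as $0$ when $s=0$. Then
\begin{equation}\label{h-prop}
h(0,s)=s,\qquad \partial_th=-2h^2,\qquad \partial_sh=(1+2ts)^{-2}.
\end{equation}

\section{Convex domains}\label{sect-convex}

\subsection{Bounded convex domains}

The result to be proved is \cite[Thm.~3.1]{KL}.

\begin{theorem}[Kova\v{r}\'{\i}k--Laptev]\label{main}
Suppose that $\Omega\subset\R^n$ is a bounded open convex set and that $0\le\sigma\in L^\infty(\partial\Omega)$. Then every $u\in H^1(\Omega)$ satisfies
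\begin{align}
\Q_\sigma[u]\ \ge\ &\frac14\int_\Omega\Big(\delta(x)+\frac1{2\sigma(p(x))}\Big)^{-2}|u(x)|^2\,dx \nonumber\\
&+\frac14\int_\Omega\Big(R_{in}+\frac1{2\sigma(p(x))}\Big)^{-2}|u(x)|^2\,dx \label{hardy}\\
&+\frac12\int_{\partial\Omega}\Big(R_{in}+\frac1{2\sigma(y)}\Big)^{-1}|u(y)|^2\,d\nu(y). \nonumber
\end{align}
\end{theorem}

\noindent The proof follows Lemma \ref{lem-approx}.

\begin{remark}\label{rem-rep}
We prove \eqref{hardy} for every bounded Borel function $\sigma\ge0$. If $N\subset\partial\Omega$ is a Borel set with $\nu(N)=0$, the choice $\sigma=\chi_N$, $u=1$ then shows that $p^{-1}(N)$ is a Lebesgue null set. Hence the right hand side of \eqref{hardy} is the same for all representatives of $\sigma\in L^\infty(\partial\Omega)$.
\end{remark}

\begin{remark}
Applying \eqref{hardy} to $\min\{\sigma,j\}$ and letting $j\to\infty$, we may allow any Borel function $\sigma:\partial\Omega\to[0,\infty]$, with the convention $\infty\cdot0=0$. This covers Dirichlet conditions on all or part of the boundary, as in \cite[Cor.~3.5 and 3.6]{KL}.
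\end{remark}

\noindent We need two lemmas. The first is the well-known inequality $\Delta\delta\le0$, written with its boundary term. It is the only place where convexity matters.

\begin{lemma}\label{lem-green}
If $0\le w\in W^{1,1}(\Omega)$, then
\begin{equation}\label{green}
-\int_\Omega\nabla\delta\cdot\nabla w\,dx\ \le\ \int_{\partial\Omega}w\,d\nu .
\end{equation}
\end{lemma}

\begin{proof}
On $\Omega$, the function $\delta$ is the infimum of the signed distances to the supporting hyperplanes of $\Omega$. This infimum is a concave $1$-Lipschitz function on all of $\R^n$. Its mollifications $\delta_j$ are smooth and satisfy $\Delta\delta_j\le0$, $|\nabla\delta_j|\le1$ and $\nabla\delta_j\to\nabla\delta$ a.e.\ in $\Omega$. With $\eta$ the outer unit normal, the Gauss--Green formula gives
$$
-\int_\Omega\nabla\delta_j\cdot\nabla w\,dx=\int_\Omega w\,\Delta\delta_j\,dx-\int_{\partial\Omega}w\,\nabla\delta_j\cdot\eta\,d\nu\ \le\ \int_{\partial\Omega}w\,d\nu ,
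$$
and \eqref{green} follows by dominated convergence.
\end{proof}

\begin{lemma}\label{lem-approx}
Let $\tau:\partial\Omega\to[0,\infty)$ be lower semicontinuous, and for $k\in\N$ set
\begin{equation}\label{tauk}
\tau_k(x)=\min_{y\in\partial\Omega}\big\{\tau(y)+k\,\big(|x-y|-\delta(x)\big)\big\},\qquad x\in\overline\Omega .
\end{equation}
Then
\begin{itemize}
\item[(i)] $\tau_k$ is Lipschitz and $\nabla\delta\cdot\nabla\tau_k\le0$ a.e.\ in $\Omega$;
\item[(ii)] $0\le\tau_k(x)\nearrow\tau(p(x))$ as $k\to\infty$, for every $x\in\overline\Omega\setminus S$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The function $\tau_k+k\delta$ is a minimum of $k$-Lipschitz functions, so it is $k$-Lipschitz. Since $|\nabla\delta|=1$ a.e., we get
$$
\nabla\delta\cdot\nabla\tau_k=\nabla\delta\cdot\nabla(\tau_k+k\delta)-k\le0 .
$$

(ii) As $|x-y|\ge\delta(x)$, the sequence $\tau_k(x)$ is non-negative and non-decreasing. The choice $y=p(x)$ gives $\tau_k(x)\le\tau(p(x))$. Let $y_k$ be a minimiser in \eqref{tauk}. Then $|x-y_k|-\delta(x)\le\tau(p(x))/k$, so every limit point of $(y_k)$ is a boundary point nearest to $x$. Hence $y_k\to p(x)$, and $\lim\tau_k(x)\ge\liminf\tau(y_k)\ge\tau(p(x))$.
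\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{main}}]
Let $\sigma\ge0$ be a bounded Borel function, and fix $u\in H^1(\Omega)$ and $\eps>0$. Choose $\tau$ as in \eqref{VC} with $d\mu=|u|^2d\nu$, and define on $\overline\Omega$ the Lipschitz functions
$$
a=h(\delta,\tau_k),\qquad b=h(R_{in},\tau_k).
$$
Since $\delta\le R_{in}$, we have $a\ge b\ge0$. By \eqref{h-prop} and Lemma \ref{lem-approx}(i),
\begin{equation}\label{key}
\begin{split}
\nabla\delta\cdot\nabla(a-b)&=-2a^2+\Big[\frac1{(1+2\delta\tau_k)^{2}}-\frac1{(1+2R_{in}\tau_k)^{2}}\Big]\,\nabla\delta\cdot\nabla\tau_k\\
&\le-2a^2
\end{split}
\end{equation}
a.e.\ in $\Omega$. Therefore $w=(a-b)|u|^2\ge0$ satisfies
\begin{align*}
|\nabla u|^2-\nabla\delta\cdot\nabla w\ &\ge\ |\nabla u|^2-2(a-b)\,|u|\,|\nabla u|+2a^2|u|^2\\
&\ge\ \big(2a^2-(a-b)^2\big)|u|^2\ \ge\ (a^2+b^2)\,|u|^2 ,
\end{align*}
where the last step uses $ab\ge b^2$. We integrate over $\Omega$ and apply Lemma \ref{lem-green}. On $\partial\Omega$ we have $a=\tau_k\le\tau$, and so
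\begin{equation}\label{last}
\int_\Omega(a^2+b^2)\,|u|^2\,dx+\int_{\partial\Omega}b\,|u|^2\,d\nu\ \le\ \Q_\tau[u]\ \le\ \Q_\sigma[u]+\eps .
\end{equation}
Now let $k\to\infty$. By Lemma \ref{lem-approx}(ii), $\tau_k$ increases to $\tau\circ p\ge\sigma\circ p$ a.e.\ in $\Omega$, and to $\tau\ge\sigma$ on $\partial\Omega$. Since $h(t,s)$ is increasing in $s$, monotone convergence and \eqref{h} show that the limit of the left hand side of \eqref{last} is at least the right hand side of \eqref{hardy}. As $\eps$ is arbitrary, the theorem is proved.
\end{proof}

\subsection{Unbounded convex domains}

The same proof gives the following statement, which contains \cite[Thm.~3.10]{KL}.

\begin{theorem}
Suppose that $\Omega\subsetneq\R^n$ is open and convex and that $0\le\sigma\in L^\infty(\partial\Omega)$. Then \eqref{hardy} is valid for every $u\in H^1(\Omega)$ with bounded support. If $R_{in}=\infty$, the terms containing $R_{in}$ are read as zero.
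\end{theorem}

\begin{proof}
Lemma \ref{lem-green} holds for $w$ with bounded support: use the Gauss--Green formula on the intersection of $\Omega$ with a large ball. In Lemma \ref{lem-approx} the minimisers $y_k$ still exist and form a bounded sequence, because the expression in \eqref{tauk} tends to infinity with $|y|$. The measure $|u|^2d\nu$ is finite, so \eqref{VC} applies. The proof of Theorem \ref{main} can now be repeated. If $R_{in}=\infty$, we take $b=0$ and omit the second fraction in \eqref{key}.
\end{proof}

\section{Mean convex domains}\label{sect-mean}

R.~Lewis, J.~Li and Y.~Li \cite{LLL} showed that $\Delta\delta\le0$ in the sense of distributions if $\partial\Omega$ is of class $C^2$ and has non-negative mean curvature. For constant $\sigma$, it was noted in \cite[Appendix A]{FLS} that the argument of \cite{K} therefore extends to such domains. The same is true of the full inequality with variable $\sigma$.

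\begin{theorem}
Suppose that $\Omega\subset\R^n$ is a bounded domain of class $C^2$ such that $\Delta\delta\le0$ in $\Omega$ in the sense of distributions. Then \eqref{hardy} is valid for all $0\le\sigma\in L^\infty(\partial\Omega)$ and $u\in H^1(\Omega)$.
\end{theorem}

\begin{proof}
The weights in \eqref{hardy} are bounded, so by density we may take $u\in C^1(\overline\Omega)$. Then the function $w$ in the proof of Theorem \ref{main} is Lipschitz, and we only have to check \eqref{green} for Lipschitz $w\ge0$. Testing $\Delta\delta\le0$ against the non-negative function $w\min\{1,\delta/r\}\in H^1_0(\Omega)$, where $r>0$, we obtain
$$
-\int_\Omega\min\{1,\delta/r\}\,\nabla\delta\cdot\nabla w\,dx\ \le\ \frac1r\int_{\{\delta<r\}}w\,dx .
$$
Since $\partial\Omega$ is of class $C^2$, the right hand side tends to $\int_{\partial\Omega}w\,d\nu$ as $r\to0$. This gives \eqref{green}.
\end{proof}

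\begin{thebibliography}{BFT}

\bibitem[AW]{AW} F.G.~Avkhadiev, K.-J.~Wirths: Unified Poincar\'e and Hardy inequalities with sharp constants for convex domains. {\em Z. Angew. Math. Mech.} {\bf 87} (2007), 632--642.

\bibitem[BFT]{BFT} G.~Barbatis, S.~Filippas, A.~Tertikas: A unified approach to improved $L^p$ Hardy inequalities with best constants. {\em Trans. Amer. Math. Soc.} {\bf 356} (2004), 2169--2196.

\bibitem[BM]{BM} H.~Brezis, M.~Marcus: Hardy's inequalities revisited. {\em Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)} {\bf 25} (1997), 217--237.

\bibitem[CM]{CM} F.~Cavalletti, A.~Mondino: New formulas for the Laplacian of distance functions and applications. {\em Anal. PDE} {\bf 13} (2020), 2091--2147.

\bibitem[D]{D} E.B.~Davies: {\em Spectral Theory and Differential Operators}. Cambridge University Press, 1995.

\bibitem[DG]{DG} F.~Della Pietra, N.~Gavitone: Faber--Krahn inequality for anisotropic eigenvalue problems with Robin boundary conditions. {\em Potential Anal.} {\bf 41} (2014), 1147--1166.

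\bibitem[EKL]{EKL} T.~Ekholm, H.~Kova\v{r}\'{\i}k, A.~Laptev: Hardy inequalities for $p$-Laplacians with Robin boundary conditions. {\em Nonlinear Anal.} {\bf 128} (2015), 365--379; arXiv:1407.5518.

\bibitem[EG]{EG} L.C.~Evans, R.F.~Gariepy: {\em Measure Theory and Fine Properties of Functions}. CRC Press, 1992.

\bibitem[FMT]{FMT} S.~Filippas, V.~Maz'ya, A.~Tertikas: On a question of Brezis and Marcus. {\em Calc. Var. Partial Differential Equations} {\bf 25} (2006), 491--501.

\bibitem[FLS]{FLS} R.L.~Frank, A.~Laptev, D.~Suragan: Eigenvalue lower bounds through a generalized inradius. arXiv:2509.18878.

\bibitem[HHL]{HHL} M.~Hoffmann-Ostenhof, T.~Hoffmann-Ostenhof, A.~Laptev: A geometrical version of Hardy's inequality. {\em J. Funct. Anal.} {\bf 189} (2002), 539--548.

\bibitem[K]{K} H.~Kova\v{r}\'{\i}k: On the lowest eigenvalue of Laplace operators with mixed boundary conditions. {\em J. Geom. Anal.} {\bf 24} (2014), 1509--1525; arXiv:1208.3396.

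\bibitem[KL]{KL} H.~Kova\v{r}\'{\i}k, A.~Laptev: Hardy inequalities for Robin Laplacians. {\em J. Funct. Anal.} {\bf 262} (2012), 4972--4985; arXiv:1109.6603.

\bibitem[LLL]{LLL} R.T.~Lewis, J.~Li, Y.~Li: A geometric characterization of a sharp Hardy inequality. {\em J. Funct. Anal.} {\bf 262} (2012), 3159--3185.

\bibitem[Mc]{Mc} E.J.~McShane: Extension of range of functions. {\em Bull. Amer. Math. Soc.} {\bf 40} (1934), 837--842.

\bibitem[R]{R} W.~Rudin: {\em Real and Complex Analysis}, 3rd ed. McGraw-Hill, 1987.

\end{thebibliography}

\end{document}
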